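\documentclass[onecolumn,11pt]{report}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[chapter]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\dist}[1]{\|#1\|_{\T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf On the Capacity and the Optimal Code Size\\ of Narrowband PLC Channels}
\author{Claude}
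\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}
Narrowband power line channels are modeled as periodically time-varying filters with additive
cyclostationary Gaussian noise. Shlezinger and Dabora found their capacity when the memory is finite
and the sampling clock is locked to the mains. We remove both restrictions: we prove a water-filling
formula and a strong converse for every sampling rate and almost every sampling phase, with no
assumption on the decay of the noise correlation. For the finite-memory synchronous model we then
determine the logarithm of the largest code size, at blocklength $n$ and error probability
$\epsilon$, up to a bounded term. It equals
$nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+\frac{1-\kappa}{2}\log n+O(1)$, where $\kappa\ge0$ is an explicit
integer determined by the spectral nulls. For asynchronous sampling the finer terms depend on the
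arithmetic of the ratio $\alpha$ between the sampling interval and the mains period. For channels of
bounded variation with a noise floor, the two-term normal approximation always holds if and only if
$k^2\,\mathrm{dist}(k\alpha,\Z)\to\infty$. For smoother channels the third term is
$\frac12\log n+O(1)$ for almost every $\alpha$.

\section*{Keywords}
Power line communications, cyclostationary noise, channel capacity, finite blocklength,
asynchronous sampling.

\chapter{Introduction}
Narrowband (NB) power line communications (PLC) carries metering and control messages over the
electrical grid. The loads on the grid follow the mains cycle, so the channel is modeled as a linear
periodically time-varying (LPTV) filter with additive cyclostationary Gaussian noise (ACGN)
\cite{Katayama,Nassar}. Shlezinger and Dabora \cite{SD} derived the capacity of the discrete-time
(DT) model by converting it into a time-invariant multivariate channel, to which the theorem of
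\cite{BW} applies. Their theorems assume that the filter and the noise have {\em finite memory}, and
that sampling is {\em synchronous}, that is, commensurate with the mains period.

Asynchronous sampling was studied later, for channels without a filter. The work \cite{SADE} treated
memoryless noise and expressed the capacity through a sequence of synchronous capacities. The work
\cite{DA} treated noise of finite memory. It obtained limiting expressions, either under an
additional assumption on the optimal input covariance, or when the transmitter may delay its
codewords.

All these results concern the first-order growth of the code size. Finer results are known for
time-invariant channels. The work \cite{PPV09} found the second-order term, governed by the
dispersion, for stationary colored noise and intersymbol interference. For white noise the
third-order term is $\frac12\log n+O(1)$ \cite{PPV10,TT15}. Already for $k$ parallel white channels,
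\cite[Sec.~III]{TT15} left open a gap between $\frac12\log n$ and $\frac{k+1}{2}\log n$. We know of
no earlier determination of the third-order term for colored noise, nor of the second-order term
under asynchronous sampling. On the source coding side, the dispersion of Gaussian sources with
memory is studied in \cite{TK}.

\section*{Main Contributions and Organization}
We prove three theorems.
\begin{itemize}
\item Thm.~\ref{thm:cap} gives the capacity, with a strong converse, for {\em every} sampling rate,
every causal filter of finite average energy, and noise of {\em arbitrary} memory. The filter and the
noise spectrum need not be invertible.
\item Thm.~\ref{thm:sync} concerns exactly the channels of \cite{SD}. It reduces the uncertainty in
the logarithm of the optimal code size from $o(n)$ to $O(1)$. The third-order term is not always
$\frac12\log n$.
\item Thm.~\ref{thm:async} concerns asynchronous sampling. It gives a necessary and sufficient
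condition on the sampling ratio for the normal approximation, and a condition with the best possible
exponent for the third-order expansion.
\end{itemize}
All three rest on Prop.~\ref{pro:vector}, a third-order estimate for Gaussian vector channels which
is uniform in the channel gains. It also closes the gap for parallel channels mentioned above.

Chapter~\ref{sec:pre} collects notation and known tools, and Chapter~\ref{sec:model} describes the
model. Chapter~\ref{sec:results} states the results, Chapter~\ref{sec:examples} evaluates them in
examples, and Chapter~\ref{sec:conc} concludes. The proofs are in the appendices.

\chapter{Preliminaries}\label{sec:pre}
\section{Notations}
Logarithms are natural, $a^+=\max(a,0)$, $j=\sqrt{-1}$, and $\Phi$ is the standard normal
distribution function. Matrices and operators are in boldface, and $(\cdot)^*$ is the conjugate
transpose. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_1$ for the trace
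norm, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The circle is $\T=\mathbb{R}/\Z$, the distance
from $x$ to $\Z$ is $\dist{x}$, and $\hat\varphi(k)$ are the Fourier coefficients of a function
$\varphi$ on $\T$. For a sequence $X$ we put $X_I=(X[k])_{k\in I}$. The letter $K$ denotes a positive
constant, independent of the blocklength, which may change from line to line.

\section{Sampled Cyclostationary Processes}
Let $\alpha$ be the sampling interval divided by the mains period, and let $\theta\in\T$ be the mains
phase at time $0$. Sample $k$ is then taken at phase $\theta+k\alpha$.

If $\alpha$ is irrational, $\langle\cdot\rangle$ denotes the Lebesgue average over $\theta\in\T$. If
$\alpha$ is rational with denominator $N$, we fix an initial phase and let $\langle\cdot\rangle$ be
the average over the $N$ phases which occur; ``almost every $\theta$'' then means each of these. In
both cases the map $\theta\mapsto\theta+\alpha$ is ergodic.

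In the rational case, the decimated components decomposition (DCD) groups $N$ consecutive samples
into a vector. As in \cite{SD}, it turns a cyclostationary process into a stationary vector process,
and an LPTV filter into a time-invariant matrix filter.

\section{Known Results Used in the Proofs}
Besides the theorems of Birkhoff and Weyl, we use the following facts.
\begin{enumerate}
\item[(F1)] {\em Random coding union bound} \cite[Thm.~16]{PPV10}. Let
$\imath(x,y)=\log\frac{W(y|x)}{Q(y)}$, where $W$ is the channel density and $Q>0$. A code of $M$
independent codewords distributed as $X$ has expected error probability at most
$\E\min\{1,M\Pr(\imath(\bar X,Y)\ge\imath(X,Y)\mid X,Y)\}$, where $\bar X$ is a copy of $X$
independent of $(X,Y)$.
\item[(F2)] {\em Prediction formula} \cite{WM}. If a stationary vector process has spectral density
$\bS$, the log-determinant of its one-step prediction error covariance equals
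$\frac1{2\pi}\int_{-\pi}^{\pi}\log\det\bS\,d\omega\in[-\infty,\infty)$.
\item[(F3)] {\em Factorization} \cite{Rosenblum,GLR}. A positive semidefinite matrix trigonometric
polynomial $\bS$ with $\det\bS\not\equiv0$ equals $\bA(z)\bA(z)^*$ at $z=e^{-j\omega}$, for a matrix
polynomial $\bA$ which is invertible in $|z|<1$. Near any $\zeta\ne0$ one has the Smith form
$\bA(z)=\mathbf{U}(z)\,\mathrm{diag}\big((1-z/\zeta)^{\beta_i}\big)\mathbf{V}(z)$, with $\mathbf{U}$
and $\mathbf{V}$ analytic and invertible, and integers $\beta_i\ge0$.
\item[(F4)] {\em Matrix inequalities} \cite{Bhatia}. For Hermitian matrices,
$|\Tr f(\bA)-\Tr f(\bB)|\le\sup|f'|\cdot\|\bA-\bB\|_1$, and the numbers of positive eigenvalues of
$\bA$ and $\bB$ differ by at most the rank of $\bA-\bB$. The determinant of a positive definite
matrix is at most the product of the determinants of its diagonal blocks.
\item[(F5)] {\em Continued fractions} \cite{Khinchin,Herman}. Let $1=q_0\le q_1<q_2<\cdots$ be the
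denominators of the convergents of an irrational $\alpha$. Then $q_{i+2}\ge2q_i$. For $i\ge1$ one has
$\frac1{2q_{i+1}}<\dist{q_i\alpha}<\frac1{q_{i+1}}$, and $\dist{k\alpha}\ge\dist{q_i\alpha}$ for
$0<k<q_{i+1}$. The points $k\alpha$, $0\le k<q_i$, are $\frac1{2q_i}$-separated and
$\frac2{q_i}$-dense in $\T$. The Denjoy--Koksma inequality bounds
$|\sum_{k=0}^{q_i-1}\varphi(\theta+k\alpha)-q_i\langle\varphi\rangle|$ by the total variation of
$\varphi$.
\end{enumerate}

\chapter{Channel Model and Related Works}\label{sec:model}
\section{The NB-PLC Channel Model}
The real input $x$ and output $r$ are related by
\begin{equation}\label{eqn:model}
r[k]=\sum_{l\ge0}g(\theta+k\alpha,l)\,x[k-l]+w[k],\qquad
\E\{w[k+l]w[k]\}=c_w(\theta+k\alpha,l),
\end{equation}
where $w$ is a zero-mean Gaussian process, and $g(\cdot,l)$ and $c_w(\cdot,l)$ are measurable
functions on $\T$. Both terminals know the channel, including $\theta$. Our only standing assumptions
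are that
\[
0<\Big\langle\sum_{l\ge0}g(\cdot,l)^2\Big\rangle<\infty,
\]
and, as in \cite{SD}, that every finite set of noise samples is linearly independent.

A code of length $n$ has codewords $x_{[0,n)}$ with $\|x\|^2\le n\rho$, where $\rho>0$. The input is
zero at negative times, and the decoder observes $r_{[0,n)}$. For $0<\epsilon<1$, let
$M^*_\theta(n,\epsilon)$ be the largest size of a code with average error probability at most
$\epsilon$.

Write $r_{[0,n)}=\bG_nx_{[0,n)}+w_{[0,n)}$, let $\bR_n$ be the covariance of $w_{[0,n)}$, and put
\[
\Gam_n=\Gam_n(\theta)\triangleq\bG_n^*\bR_n^{-1}\bG_n .
\]
Let $\mu_n$ be the empirical distribution of the eigenvalues $\lambda_1,\dots,\lambda_n$ of $\Gam_n$.

\section{Special Classes of Channels}
The channels of \cite{SD} are those with rational $\alpha$ and {\em finite memory}: for some $L$,
both $g(\cdot,l)$ and $c_w(\cdot,l)$ vanish when $|l|\ge L$. The channels of \cite{SADE,DA} have
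finite memory and are {\em flat}, meaning that $r=x+w$. The next definition is needed only for
Thm.~\ref{thm:async}.

\begin{definition}\label{def:class}
Let $\mathcal B$ be one of the following spaces of functions on $\T$: the Riemann integrable
functions $\mathcal R$, with the supremum norm; the functions of bounded variation $BV$, normed by
the supremum plus the total variation; or, for $1<s<2$, the H\"older space $\mathcal C^s$ of functions
whose derivative is $(s-1)$-H\"older. The channel is of class $\mathcal B$ if
$\bR_n\succeq\sigma^2\bI$ for some $\sigma>0$ and all $n,\theta$, and
\[
\sum_l(1+|l|)^{1/2}\big(\|g(\cdot,l)\|_{\mathcal B}+\|c_w(\cdot,l)\|_{\mathcal B}\big)<\infty .
\]
\end{definition}

The first condition, a noise floor, holds whenever the noise contains an independent white
component, however weak. The two noise models considered in \cite{SD} satisfy the second. In the
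model of \cite{Nassar} with finite impulse response filters, the $c_w(\cdot,l)$ are finitely many
step functions, so one may take $\mathcal B=BV$. In the model of \cite{Katayama} they decay as
$l^{-2}$, and with the parameters used in \cite{SD} one may take $\mathcal B=\mathcal C^{1.9}$.

\chapter{The Capacity and the Optimal Code Size of DT NB-PLC Channels}\label{sec:results}
Let $\nu\ne\delta_0$ be a probability measure on $[0,\infty)$ with
$\int\log(1+\lambda)\,d\nu<\infty$. Put $P_\nu(x)=\int(x-1/\lambda)^+d\nu$, let $\Delta=\Delta(\nu)$
solve $P_\nu(\Delta)=\rho$, and define
\[
C(\nu)\triangleq\frac12\int\big(\log(\Delta\lambda)\big)^+d\nu,\qquad
V(\nu)\triangleq\frac12\int\big(1-(\Delta\lambda)^{-2}\big)^+d\nu .
\]
We record two elementary properties. Since $P_\nu$ is convex and $P_\nu(0)=0$,
\begin{equation}\label{eqn:level}
|P_\nu(x)-\rho|\ge(\rho/\Delta)\,|x-\Delta|,\qquad x>0 .
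\end{equation}
Next, let $\psi(y)=\log y-1+1/y$ for $y>1$ and $\psi(y)=0$ otherwise. Then
\begin{equation}\label{eqn:dual}
2C(\nu)=\min_{x>0}\Big\{\frac{\rho}{x}+\int\psi(x\lambda)\,d\nu\Big\},
\end{equation}
and the minimum is at $x=\Delta$, because the derivative of the expression in braces is
$(P_\nu(x)-\rho)/x^2$.

Set $\Delta_n=\Delta(\mu_n)$, $C_n=nC(\mu_n)$ and $V_n=nV(\mu_n)$. Our first result uses no
periodicity.

\begin{proposition}\label{pro:vector}
For all $\epsilon,\eta\in(0,1)$ there are $K$ and $n_0$ with the following property. Let $n\ge n_0$,
let $\bG_n$ be any real $n\times n$ matrix, let $\bR_n$ be positive definite, and let $\rho>0$. If at
least $\eta n$ eigenvalues of $\Gam_n$ satisfy $\eta\le(\Delta_n\lambda_i)^{-1}\le1-\eta$, then
\begin{equation}\label{eqn:vector}
\Big|\log M^*(n,\epsilon)-C_n-\sqrt{V_n}\,\Phi^{-1}(\epsilon)-\tfrac12\log n\Big|\le K .
\end{equation}
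\end{proposition}
{\em Proof:} See Appendix~\ref{app:vector}.

\smallskip
{\bf Comment 1.} Repeated use of a fixed set of parallel Gaussian channels satisfies the hypothesis
with a fixed $\eta$. Hence the third-order term $\frac12\log n$ shown achievable in \cite{TT15} is
optimal for parallel channels.

\section{Capacity for Arbitrary Memory and Sampling Rate}
Let $X[k]$, $k\in\Z$, be i.i.d.\ $\mathcal N(0,t)$ and independent of $w$, and let $Y$ be the
corresponding output of \eqref{eqn:model}. Define
\begin{equation}\label{eqn:F}
u_t(\theta)\triangleq\log\frac{t}{\Var\big(X[0]\mid Y_{\Z},X_{(-\infty,0)}\big)},\qquad
F(t)\triangleq\langle u_t\rangle\in[0,\infty].
\end{equation}
For rational $\alpha$, let $\bH(\omega)$ be the $N\times N$ transfer function of the filter after the
DCD. Let $\bS(\omega)$ be the density of the absolutely continuous part of the spectral measure of
the noise after the DCD, normalized so that unit white noise has $\bS=\bI$. Let
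$\tilde\lambda_k(\omega)\in[0,\infty]$, $1\le k\le N$, be the monotone limits as $\delta\downarrow0$
of the ordered eigenvalues of $\bH^*(\bS+\delta\bI)^{-1}\bH$.

\begin{theorem}\label{thm:cap}
Consider the channel \eqref{eqn:model}, with any real $\alpha$. If $F(1)<\infty$, there is a unique
probability measure $\mu$ on $[0,\infty)$ with $\int\log(1+t\lambda)\,d\mu=F(t)$ for all $t>0$. For
almost every $\theta$ and every $\epsilon\in(0,1)$,
\begin{equation}\label{eqn:cap}
\lim_{n\to\infty}\frac1n\log M^*_\theta(n,\epsilon)=C(\mu),
\end{equation}
and the left side of \eqref{eqn:vector} stays bounded as $n\to\infty$. If $F(1)=\infty$, the limit in
\eqref{eqn:cap} is infinite for almost every $\theta$.

For rational $\alpha$ one has
$F(t)=\frac1{2\pi N}\sum_k\int_{-\pi}^{\pi}\log(1+t\tilde\lambda_k(\omega))\,d\omega$. When this is
finite, $\mu$ is the law of $\tilde\lambda_k(\omega)$ for uniform $k$ and $\omega$, and
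\begin{equation}\label{eqn:capsync}
C(\mu)=\frac1{4\pi N}\sum_{k=1}^N\int_{-\pi}^{\pi}
\Big(\log\big(\Delta(\mu)\tilde\lambda_k(\omega)\big)\Big)^+d\omega .
\end{equation}
\end{theorem}
{\em Proof:} See Appendix~\ref{app:cap}.

\smallskip
From now on we write $\Delta=\Delta(\mu)$, $C=C(\mu)$ and $V=V(\mu)$.

\smallskip
{\bf Comment 2.} For finite memory, \eqref{eqn:capsync} is \cite[Thm.~2]{SD}. Thm.~\ref{thm:cap}
extends that formula to every ACGN with linearly independent samples, including the untruncated noise
of \cite{Katayama}. In the asynchronous case $\mu$ plays the role of a density of states; this notion
was related to the mutual information of ergodic multipath channels in \cite{HHS}. The proof shows
that $\Delta_n\to\Delta$, so the optimal input covariances have bounded eigenvalues. The trace of
their square is therefore $O(n)$, and the assumption in \cite[Thm.~1]{DA} that it is $o(n^2)$ holds
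automatically.

\smallskip
{\bf Comment 3.} In \cite{SD} the power is averaged over the codebook. This does not change the
capacity, since Fano's inequality gives $(1-\epsilon)\log M\le C_n+\log2$ under that constraint too.
The statements at fixed $\epsilon$ need the per-codeword constraint: without it the strong converse
fails even for white noise, see \cite[Sec.~III]{TT15}.

\section{The Optimal Code Size with Synchronous Sampling}
Let $\bS$ be a positive semidefinite $N\times N$ trigonometric polynomial with $\det\bS\not\equiv0$.
By (F3), near each of the finitely many zeros $\omega_0\in[-\pi,\pi)$ of $\det\bS$, the eigenvalues
of $\bS(\omega)$ are within constant factors of $|\omega-\omega_0|^{2\beta_i(\omega_0)}$,
$1\le i\le N$, where the $\beta_i(\omega_0)$ are the exponents of the Smith form. Define
\[
\kappa(\bS)\triangleq\sum_{\omega_0}\sum_{i=1}^N\beta_i(\omega_0)^2 .
\]

\begin{theorem}\label{thm:sync}
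Let $\alpha$ be rational and let the memory be finite. Then $\det\bS\not\equiv0$, $F(1)<\infty$, and
for every $\theta$ and $\epsilon\in(0,1)$,
\begin{equation}\label{eqn:sync}
\log M^*_\theta(n,\epsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+\frac{1-\kappa}{2}\log n+O(1),
\end{equation}
where $\kappa\triangleq\kappa(\bS)-\kappa(\bS+\bH\bH^*)$ is a non-negative integer. In particular,
$\kappa=0$ if $\bS(\omega)$ is invertible for all $\omega$.
\end{theorem}
{\em Proof:} See Appendix~\ref{app:sync}.

\smallskip
{\bf Comment 4.} In \cite{SD} a code must work for every initial state, which consists of the last
$L-1$ past inputs and noise samples. The expansion \eqref{eqn:sync} holds under that requirement as
well. Such a code is also a code in our sense. Conversely, fix a multiple $n_1\ge L$ of $N$, precede
our codewords by $n_1$ zeros, and ignore the first $n_1$ outputs. The resulting code is unaffected by
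the initial state, and replacing $n$ by $n-n_1$ changes \eqref{eqn:sync} by $O(1)$.

\section{The Optimal Code Size with Asynchronous Sampling}
For a channel of class $\mathcal R$, the filter and the noise covariance are bounded operators
$\bG_\theta$ and $\bR_\theta$ on $\ell^2(\Z)$. Put
$\Gam_\theta=\bG_\theta^*\bR_\theta^{-1}\bG_\theta$ and
\[
\mathcal E_n(\theta)\triangleq\log M^*_\theta(n,\epsilon)-nC-\sqrt{nV}\,\Phi^{-1}(\epsilon)
-\tfrac12\log n .
\]

\begin{theorem}\label{thm:async}
Let $\alpha$ be irrational.
\begin{enumerate}
\item[(a)] For every channel of class $\mathcal R$, the limit \eqref{eqn:cap} holds for all $\theta$,
uniformly in $\theta$, and $\int f\,d\mu=\int_0^1\big(f(\Gam_\theta)\big)_{0,0}\,d\theta$ for
continuous $f$.
\item[(b)] If $k^2\dist{k\alpha}\to\infty$ as $k\to\infty$, then
$\sup_\theta|\mathcal E_n(\theta)|=o(\sqrt n)$ for every channel of class $BV$. For every other
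irrational $\alpha$ there are a memoryless channel of class $BV$ and a power $\rho$ such that
$\liminf_n\mathcal E_n(\theta)/\sqrt n<0$ for almost every $\theta$.
\item[(c)] Let $1<s<2$. If $\inf_{k\ge1}k^\tau\dist{k\alpha}>0$ for some $\tau<s$, then
$\sup_\theta|\mathcal E_n(\theta)|=O(1)$ for every channel of class $\mathcal C^s$. If this infimum
is zero for some $\tau>s$, the conclusion fails for some memoryless channel of class $\mathcal C^s$,
some $\rho$, and $\epsilon=\frac12$.
\end{enumerate}
\end{theorem}
{\em Proof:} See Appendix~\ref{app:async}.

\smallskip
{\bf Comment 5.} By the Borel--Cantelli lemma, almost every $\alpha$ satisfies
$\inf_kk^\tau\dist{k\alpha}>0$ for all $\tau>1$. The positive statements in (b) and (c) therefore
apply to almost every sampling rate. By (a), waiting for a favorable phase does not increase the
capacity of an asynchronous channel of class $\mathcal R$.

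\chapter{Examples}\label{sec:examples}
{\bf\em 1) Noise with a spectral null.} Consider a flat channel with $w[k]=\sigma_kv[k]$, where
$\sigma_k>0$ is periodic and $v$ is the $\beta$-th order difference of unit white noise. Then
$\det\bR_n$ is $\prod_k\sigma_k^2$ times the Toeplitz determinant of $|1-e^{j\omega}|^{2\beta}$, so
Lemma~\ref{lem:det} gives $\kappa(\bS)=\beta^2$. Also $\kappa(\bS+\bI)=0$. The third-order term is thus
$\frac12\log n$, $0$ and $-\frac32\log n$ for $\beta=0,1,2$, respectively.

The case $\sigma_k=1$, $\beta=1$, $\rho\ge2$ can be checked directly. Here $\bR_n$ is tridiagonal,
with trace $2n$, determinant $n+1$, and eigenvalues below $4$. Hence $\Delta_n=\rho+2$ and
$C_n=\frac n2\log(\rho+2)-\frac12\log(n+1)$. The last term cancels the $\frac12\log n$ in
\eqref{eqn:vector}.

\smallskip\noindent
{\bf\em 2) Asynchronously sampled memoryless noise.} For the flat channel of \cite{SADE}, with a
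continuous positive noise variance $\sigma^2(\theta)$, the operator $\Gam_\theta$ is diagonal.
Thm.~\ref{thm:async}(a) gives $\int_0^1(\Delta-\sigma^2(\theta))^+d\theta=\rho$ and
\[
C=\frac12\int_0^1\Big(\log\frac{\Delta}{\sigma^2(\theta)}\Big)^+d\theta,\qquad
V=\frac12\int_0^1\Big(1-\frac{\sigma^4(\theta)}{\Delta^2}\Big)^+d\theta .
\]
These values are the same for all irrational $\alpha$. By parts (b) and (c), the accuracy with which
they describe $\log M^*_\theta$ does depend on $\alpha$.

\chapter{Conclusions}\label{sec:conc}
The capacity of an NB-PLC channel is given by water-filling over a single spectral distribution,
whatever the sampling rate and the memory of the noise. For the synchronous finite-memory model, the
optimal code size is now known up to a constant factor. For asynchronous sampling, the validity of the
finer expansions is decided by how well the sampling ratio is approximated by rationals. We have not
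identified the bounded term, nor settled the endpoint $\tau=s$ in Thm.~\ref{thm:async}(c). For
asynchronous channels without a noise floor, our third-order expansion is in terms of $C_n$ and $V_n$
only.

\appendix

\chapter{Proof of Prop.~\ref{pro:vector}}\label{app:vector}
The converse uses a mixture of output distributions, an idea applied to discrete channels in
\cite{Hayashi,TT13}. The point here is that a one-parameter family suffices, however many different
gains there are. The direct part follows the plan of \cite{TT15}, with Gaussian codewords conditioned
on a shell as in \cite[Ch.~7]{Gallager}; a bound on a two-dimensional density replaces spherical
symmetry. In this appendix constants depend only on $\epsilon$ and $\eta$, and $n$ is large.

We begin with a special case of the Stein bound of \cite{NP}.

\begin{lemma}\label{lem:BE}
Let $T=\sum_i\big(b_iZ_i+a_i(Z_i^2-1)\big)$, where the $Z_i$ are i.i.d.\ $\mathcal N(0,1)$ and
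$|a_i|\le1$. Let $v=\Var T=\sum_i(b_i^2+2a_i^2)>0$. Then
$\sup_z|\Pr(T\le z\sqrt v)-\Phi(z)|\le3/\sqrt v$.
\end{lemma}
{\em Proof:} Gaussian integration by parts gives $\E\{Th(T)\}=\E\{Jh'(T)\}$ for bounded Lipschitz
$h$, where $J=\sum_i(b_i+a_iZ_i)(b_i+2a_iZ_i)$. We have $\E J=v$ and
$\Var J=\sum_i(9a_i^2b_i^2+8a_i^4)\le9v$. Stein's equation $h'(x)-xh(x)=1_{x\le z}-\Phi(z)$ has a
bounded solution with $|h'|\le1$. Evaluating it at $T/\sqrt v$ and taking expectations bounds the
difference by $\E|1-J/v|\le3/\sqrt v$. $\blacksquare$

\section{Normalization}
Whiten the noise, apply a singular value decomposition, and divide the input by $\sqrt{\Delta_n}$.
This gives $n$ parallel channels of unit gain, with noise variances
$(\Delta_n\lambda_i)^{-1}\in(0,\infty]$. Put
\[
s_i=\min\{1,(\Delta_n\lambda_i)^{-1}\},\qquad p_i=1-s_i,\qquad E=\sum_ip_i\le n .
\]
The power constraint becomes $\|x\|^2\le E$. Also $C_n=-\frac12\sum_i\log s_i$ and
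$V_n=\sum_i(p_is_i+p_i^2/2)\in[\eta^3n,n]$. Call $i$ {\em good} if $\eta\le s_i\le1-\eta$.

It suffices to study the channel $W$ given by $Y_i=x_i+\sqrt{s_i}Z_i$. Indeed, lowering noise
variances can only increase $M^*$, and our codes will not use the coordinates with $p_i=0$.

For $|t|\le\frac12$ let $Q_t$ be the density of $\prod_i\mathcal N(0,(1+tp_i)^{-1})$, and put
\[
\imath_t(x,y)=\log\frac{W(y|x)}{Q_t(y)},\qquad D(x)=\sum_ip_i(x_i^2-p_i).
\]
Fix $x$ with $\|x\|^2\le E$, so that $|D(x)|\le n$. Expanding the squares shows that $\imath_t(x,Y)$
is its mean $m_t(x)$ plus a sum as in Lemma~\ref{lem:BE}, with $b_i=(1+tp_i)x_i\sqrt{s_i}$ and
$a_i=-p_i(1-ts_i)/2$. Its mean and variance are
\begin{align}
m_t(x)&=C_n+\tfrac12(\|x\|^2-E)+\tfrac t2D(x)+\tfrac12\sum_i\big(tp_i-\log(1+tp_i)\big),
\label{eqn:mean}\\
v_t(x)&=V_n+(\|x\|^2-E)-D(x)+O(|t|n).\label{eqn:var}
\end{align}
Moreover $v_t(x)\ge2\sum_ia_i^2\ge\eta^3n/8$. By Lemma~\ref{lem:BE},
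\begin{equation}\label{eqn:clt}
\sup_z\Big|\Pr\Big(\imath_t(x,Y)\le m_t(x)+z\sqrt{v_t(x)}\Big)-\Phi(z)\Big|\le K_1/\sqrt n .
\end{equation}

\section{Converse}
Adding one coordinate with $s_i=1$ and $p_i=0$ changes none of the formulas above. We may therefore
assume that every codeword has $\|x\|^2=E$. Let
\[
Q=\frac13\sum_{|k|\le\sqrt n/2}2^{-|k|}Q_{-k/\sqrt n},\qquad \imath=\log\frac WQ .
\]
Then $\int Q\le1$. Integrating $Q$ over the disjoint decoding regions of a code of size $M$ shows
that the event ``decoding is correct and $\imath\le\log(M/\sqrt n)$'' has probability at most
$1/\sqrt n$. Hence, as in \cite{VH},
\begin{equation}\label{eqn:VH}
\Pr\big(\imath(X,Y)\le\log M-\tfrac12\log n\big)\le\epsilon+1/\sqrt n .
\end{equation}

Given a codeword $x$, let $k$ be $D(x)/(2\sqrt n)$ rounded toward zero, and let $t=-k/\sqrt n$. Then
$|t|\le\frac12$, $tD(x)\le-2k^2$, and $|D(x)|\le2(|k|+1)\sqrt n$. Since $y-\log(1+y)\le y^2$ for
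$|y|\le\frac12$, equations \eqref{eqn:mean} and \eqref{eqn:var} give
\[
m_t(x)\le C_n-k^2/2,\qquad\big|\sqrt{v_t(x)}-\sqrt{V_n}\big|\le K(1+|k|).
\]
Also $\imath\le\imath_t+|k|+\log3$. Let $z=\Phi^{-1}\big(\epsilon+(K_1+2)/\sqrt n\big)$. By
\eqref{eqn:clt}, with probability at least $\epsilon+2/\sqrt n$,
\[
\imath(x,Y)\le C_n+z\sqrt{V_n}-k^2/2+K(1+|k|)\le C_n+z\sqrt{V_n}+K_2 ,
\]
where $K_2$ does not depend on $x$. Comparison with \eqref{eqn:VH} gives
$\log M-\frac12\log n<C_n+z\sqrt{V_n}+K_2$. As $z=\Phi^{-1}(\epsilon)+O(n^{-1/2})$, the upper bound
follows.

\section{Achievability}
Let $P_0=\prod_i\mathcal N(0,p_i)$, whose output density is $Q_0$, and let
$\mathcal S=\{x:E-21\le\|x\|^2\le E\}$. Under $P_0$, $\|X\|^2$ has mean $E$ and variance
$v=2\sum_ip_i^2\in[2\eta^3n,2n]$. By Lemma~\ref{lem:BE},
\begin{equation}\label{eqn:shell}
P_0(\mathcal S)\ge\Phi(0)-\Phi(-21/\sqrt v)-6/\sqrt v\ge1/\sqrt{2n}.
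\end{equation}
We draw the codewords from $P_0(\cdot\mid\mathcal S)$.

\smallskip
{\em The transmitted codeword.} Split the indices into two sets, each containing at least $\eta n/3$
good ones, and write $D=D_1+D_2$ accordingly. Under $P_0$ we have $\E|D_1|\le\sqrt{2n}$. Given the
coordinates in the first set, the $P_0$-probability of $\mathcal S$ is at most $K/\sqrt n$, by
Lemma~\ref{lem:BE} applied to the second set. So $\int_{\mathcal S}|D_1|\,dP_0\le K$, and likewise for
$D_2$. By \eqref{eqn:shell}, a random codeword $X$ has $\E|D(X)|\le K\sqrt n$.

For $x\in\mathcal S$ we have $m_0(x)=C_n+O(1)$ and $v_0(x)=V_n+O(1+|D(x)|)$. Replacing these by $C_n$
and $V_n$ changes the normal distribution function by $O(n^{-1/2}+|D(x)|/n)$. Averaging
\eqref{eqn:clt} over $X$ therefore gives
\begin{equation}\label{eqn:true}
\sup_\gamma\Big|\Pr\big(\imath_0(X,Y)\le\gamma\big)-\Phi\Big(\frac{\gamma-C_n}{\sqrt{V_n}}\Big)\Big|
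\le\frac K{\sqrt n}.
\end{equation}

{\em The other codewords.} Call $y$ {\em typical} if $|y_i|\ge1$ for at least $\eta n/4$ good indices.
Since $\Pr(|Z_1|\ge1)>0.31$, the atypical outputs have $Q_0$-probability at most $e^{-n/K}$. By
\eqref{eqn:shell}, their actual probability is at most $\sqrt{2n}\,e^{-n/K}$.

Fix a typical $y$. The posterior $e^{\imath_0(x,y)}P_0(dx)$ is the law of the vector with entries
$X'_i=p_iy_i+\sqrt{p_is_i}\,Z_i$. Consider
\[
U_1=\sum_i(X'_i)^2,\qquad U_2=\sum_i(y_i-X'_i)^2/s_i .
\]
Up to a constant, $\xi_1U_1+\xi_2U_2=\sum_i(b_iZ_i+a_iZ_i^2)$, where now
\[
a_i=p_i(s_i\xi_1+\xi_2),\qquad b_i=2\sqrt{p_is_i}\,y_i\,(p_i\xi_1-\xi_2).
\]
Denote the two expressions in parentheses by $A$ and $B$. Then $\xi_1=A+B$ and $\xi_2=p_iA-s_iB$, so
$\|\xi\|^2\le3(A^2+B^2)$. Thus $4a_i^2+2b_i^2\ge\eta^2\|\xi\|^2$ whenever $i$ is good and $|y_i|\ge1$.
Furthermore,
\[
\big|\E e^{j(bZ+aZ^2)}\big|=(1+4a^2)^{-1/4}\exp\Big(-\frac{b^2}{2(1+4a^2)}\Big)
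\le(1+4a^2+2b^2)^{-1/4}.
\]
The characteristic function of $(U_1,U_2)$ is hence at most $(1+\eta^2\|\xi\|^2)^{-\eta n/16}$ in
modulus. This has integral $O(1/n)$ over $\mathbb R^2$, so $(U_1,U_2)$ has a density bounded by $K/n$.

The event $X'\in\mathcal S$ confines $U_1$ to an interval of length $21$, and
$\imath_0(X',y)+U_2/2$ depends only on $y$. For an independent codeword $\bar X$ and all $\gamma$ we
obtain
\[
\Pr\big(\imath_0(\bar X,y)\ge\gamma\big)
=\frac{\E\big\{e^{-\imath_0(X',y)}\,1_{X'\in\mathcal S}\,1_{\imath_0(X',y)\ge\gamma}\big\}}
{P_0(\mathcal S)}\le\frac{K_3e^{-\gamma}}{\sqrt n}.
\]

{\em The error probability.} Put $\gamma=\log(K_3M/\sqrt n)$, and let $\Xi$ be an independent
exponential variable of mean one. By (F1) and \eqref{eqn:true}, some code has error probability at
most
\begin{align*}
\frac K{\sqrt n}+\E\min\{1,e^{\gamma-\imath_0(X,Y)}\}
&=\frac K{\sqrt n}+\Pr\big(\imath_0(X,Y)\le\gamma+\Xi\big)\\
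&\le\Phi\Big(\frac{\gamma-C_n}{\sqrt{V_n}}\Big)+\frac{K_4}{\sqrt n}.
\end{align*}
This is at most $\epsilon$ if $\gamma\le C_n+\sqrt{V_n}\,\Phi^{-1}(\epsilon-K_4/\sqrt n)$. Taking the
largest such $M$ proves the lower bound. $\blacksquare$

\chapter{Proof of Thm.~\ref{thm:cap}}\label{app:cap}
We first show that $\mu_n$ converges. Since the eigenvalues need not be bounded, we also have to show
that a vanishing fraction of them cannot carry a positive rate. We then apply
Prop.~\ref{pro:vector}, and lastly compute $F$ for rational $\alpha$.

With $X$ and $Y$ as in \eqref{eqn:F}, let $\bE_n=\bE_n(\theta)=\Cov(X_{[0,n)}\mid Y_{[0,n)})$. Note
that
\begin{equation}\label{eqn:cov}
\bE_n\succeq\Cov\big(X_{[0,n)}\mid Y_{[0,n)},X_{(-\infty,0)}\big)=(t^{-1}\bI+\Gam_n)^{-1}.
\end{equation}

\begin{lemma}\label{lem:logdet}
For each $t>0$, $\frac1n\log\det(\bI+t\Gam_n)\to F(t)$ for almost every $\theta$. Also
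$\frac1n\langle\log\det(t\bE_n^{-1})\rangle\to F(t)$.
\end{lemma}
{\em Proof:} Define $u_{t,\ell}$ as $u_t$, but conditioning only on $Y_{[-\ell,\ell]}$ and
$X_{[-\ell,0)}$. Gaussian conditional variances are squared distances to closed linear spans, so
$0\le u_{t,\ell}\uparrow u_t$ as $\ell\to\infty$. Write the determinants of the two covariances in
\eqref{eqn:cov} as products of successive conditional variances. Since conditioning reduces
variances,
\[
\sum_{k=\ell}^{n-\ell-1}u_{t,\ell}(\theta+k\alpha)\le\log\det(t\bE_n^{-1})
\le\log\det(\bI+t\Gam_n)\le\sum_{k=0}^{n-1}u_t(\theta+k\alpha).
\]
Divide by $n$ and let $n\to\infty$, using Birkhoff's theorem for the first claim and averaging over
$\theta$ for the second. Then let $\ell\to\infty$, using monotone convergence. $\blacksquare$

\smallskip
Changing $t$ to $1$ changes $\log(1+t\lambda)$ by at most $|\log t|$. So $F$ is either always finite
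or always infinite. It is positive, because $X[0]$ is correlated with some $Y[l]$ on a set of phases
of positive measure.

\begin{lemma}\label{lem:mu}
If $F(1)<\infty$, the measure $\mu$ of Thm.~\ref{thm:cap} exists and is unique. For almost every
$\theta$, $\mu_n\to\mu$ weakly and $\int\log(1+\lambda)\,d\mu_n\to\int\log(1+\lambda)\,d\mu$.
\end{lemma}
{\em Proof:} Take a phase at which Lemma~\ref{lem:logdet} holds for all rational $t>0$. The integrals
$\int\log(1+\lambda)\,d\mu_n$ are bounded, so $(\mu_n)$ is tight. Every limit point $\mu$ satisfies
\begin{equation}\label{eqn:ratio}
\int\log\frac{1+t\lambda}{1+\lambda}\,d\mu=F(t)-F(1)
\end{equation}
for rational $t$, since the integrand is bounded and continuous. The left side is smooth in $t>0$,
and its derivative determines the Stieltjes transform of $\mu$ on the negative axis. Hence $\mu$ is
unique and independent of the phase, and $\mu_n\to\mu$. By Lemma~\ref{lem:logdet},
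\eqref{eqn:ratio} then holds for all $t>0$.

It remains to show that $\int\log(1+\lambda)\,d\mu=F(1)$. Fatou's lemma gives ``$\le$''. For the
reverse inequality take $t=1$, $\delta>0$ and $n=m\ell$. The $i$-th diagonal $\ell\times\ell$ block of
$\bE_n(\theta)$ is at most $\bE_\ell(\theta+i\ell\alpha)$. By \eqref{eqn:cov} and (F4),
\[
\log\det\big(\delta\bI+(\bI+\Gam_n)^{-1}\big)
\le\sum_{i=0}^{m-1}\log\det\big(\delta\bI+\bE_\ell(\theta+i\ell\alpha)\big).
\]
Average over $\theta$, divide by $n$, and let $m\to\infty$. Bounded convergence gives
\[
\int\log\Big(\delta+\frac1{1+\lambda}\Big)d\mu
\le\frac1\ell\big\langle\log\det(\delta\bI+\bE_\ell)\big\rangle .
\]
Let $\delta\downarrow0$ by monotone convergence, and then $\ell\to\infty$ by Lemma~\ref{lem:logdet}.
This yields $-\int\log(1+\lambda)\,d\mu\le-F(1)$. $\blacksquare$

\smallskip
{\em The case $F(1)<\infty$.} Take a phase as in Lemma~\ref{lem:mu}; note that $\mu\ne\delta_0$ since
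$F>0$. The non-decreasing functions $P_{\mu_n}$ converge pointwise to $P_\mu$, so $\Delta_n\to\Delta$
by \eqref{eqn:level}. The integrands defining $C(\cdot)$ and $V(\cdot)$ are Lipschitz in $\log\Delta$,
uniformly in $\lambda$, and $(\log(\Delta\lambda))^+-\log(1+\lambda)$ is bounded and continuous. Hence
$C_n/n\to C$ and $V_n/n\to V$.

As $P_\mu(\Delta)>0$, some interval $(a,b)$ with $1/\Delta<a<b<\infty$ has positive $\mu$-measure. By
weak convergence, the hypothesis of Prop.~\ref{pro:vector} holds for all large $n$ with one $\eta$.
This proves \eqref{eqn:vector}, and with it \eqref{eqn:cap}.

\smallskip
{\em The case $F(1)=\infty$.} Use codewords with i.i.d.\ $\mathcal N(0,\rho/2)$ entries, and let $Q$ in
(F1) be their output density. Then $\imath(X,Y)$ has variance at most $n$ and mean
$\frac12\log\det(\bI+\rho\Gam_n/2)$, which grows faster than linearly for almost every $\theta$.
Markov's inequality gives $\Pr(\imath(\bar X,y)\ge\gamma)\le e^{-\gamma}$. By (F1) and Chebyshev's
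inequality, the expected error probability tends to zero at every fixed rate. The expected fraction of
codewords which violate the power constraint also tends to zero. Replace these by the zero word, and
count their messages as errors.

\smallskip
{\em Rational $\alpha$.} After the DCD, $X$ and $Y$ are jointly stationary. Their cross-spectral
measure has density $t\bH^*$ and no singular part. The absolutely continuous part of the spectral
measure of $Y$ has density $\bS_t=\bS+t\bH\bH^*$, whose range contains that of $\bH$. Let
$\bS_t^\dagger$ be its pseudo-inverse.

Filter $Y$ with the transfer function which is zero on a null set carrying the singular part of the
noise spectrum, and $t\bH^*\bS_t^\dagger$ elsewhere. The difference $\tilde X$ between $X$ and the
result has zero cross-spectrum with $Y$, so $\tilde X=X-\E\{X\mid Y_\Z\}$. Its spectral density is
\[
t\bI-t^2\bH^*\bS_t^\dagger\bH
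=\lim_{\delta\downarrow0}\big(t^{-1}\bI+\bH^*(\bS+\delta\bI)^{-1}\bH\big)^{-1},
\]
with eigenvalues $t/(1+t\tilde\lambda_k(\omega))$. Since $\tilde X$ is independent of $Y$, its
one-step prediction error covariance is $\Cov(X_{[0,N)}\mid Y_\Z,X_{(-\infty,0)})$. By successive
conditioning, the log-determinant of this matrix is $N\log t-NF(t)$. Now (F2) gives the formula for
$F$, and the uniqueness of $\mu$ gives \eqref{eqn:capsync}. $\blacksquare$

\chapter{Proof of Thm.~\ref{thm:sync}}\label{app:sync}
The proof has two parts. We first find the power of the size which appears in a block Toeplitz
determinant. We then show that this is the only unbounded correction to $C_n$ and $V_n$. For $N=1$ the
following lemma is contained in \cite{Widom}.

\begin{lemma}\label{lem:det}
Let $\bS(\omega)=\sum_l\bS_le^{-j\omega l}$ be a positive semidefinite $N\times N$ trigonometric
polynomial with $\det\bS\not\equiv0$, and let $\bT_m=[\bS_{a-b}]_{a,b=0}^{m-1}$. Then
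\[
\log\det\bT_m=\frac m{2\pi}\int_{-\pi}^{\pi}\log\det\bS\,d\omega+\kappa(\bS)\log m+O(1).
\]
\end{lemma}
{\em Proof:} Take $\bA(z)=\sum_{l=0}^d\bA_lz^l$ from (F3). Then
$\bT_m=\mathbf L\mathbf L^*+\bB\bB^*$, where both $\mathbf L$ and $\bB$ have blocks $\bA_{a-b}$,
$0\le a<m$, with $0\le b<m$ for $\mathbf L$ and $-d\le b<0$ for $\bB$. By Jensen's formula,
\[
\log\det(\mathbf L\mathbf L^*)=2m\log|\det\bA_0|
=\frac m{2\pi}\int_{-\pi}^{\pi}\log\det\bS\,d\omega .
\]
The ratio $\det\bT_m/\det(\mathbf L\mathbf L^*)$ is the determinant of the Hermitian form
$\mathcal Q_m(u)=\|u\|^2+\|\mathbf L^{-1}\bB u\|^2$ on $\mathbb C^{dN}$. Identify $u$ with
$u(z)=\sum_{b=-d}^{-1}u_bz^b$. Then $\mathbf L^{-1}\bB u$ lists the first $m$ Taylor coefficients of
\[
h_u\triangleq\bA^{-1}[\bA u]_+ ,
\]
where $[\cdot]_+$ denotes the polynomial part. This rational function has no poles in $|z|<1$.

Consider the linear map sending $u$ to the principal parts of $h_u$ on the unit circle. Its image
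consists of the principal parts of $\bA^{-1}p$ for all vector polynomials $p$. To see this, write
$\bA^{-1}p$ as a polynomial plus a function $\tilde u$ vanishing at infinity, and let $u$ be the part
of the expansion of $\tilde u$ at infinity with powers $z^{-1},\dots,z^{-d}$. Then $\bA\tilde u$ is a
polynomial and $\bA(\tilde u-u)=O(1/z)$, so $h_u=\tilde u$.

A polynomial can have arbitrary jets at finitely many points. Hence, by the Smith form, the image has
a basis indexed by triples $(\zeta,i,r)$, where $\zeta$ is a zero of $\det\bA$ on the circle and
$1\le r\le\beta_i(\zeta)$. The corresponding element is the principal part at $\zeta$ of
$(1-z/\zeta)^{-r}\mathbf V(z)^{-1}e_i$, and is zero at the other points. Choose a preimage
$u_{\zeta,i,r}$ of each element, and complete these to a basis of $\mathbb C^{dN}$ by vectors of the
kernel.

For $u$ in the kernel, the Taylor coefficients of $h_u$ decay exponentially. For $u=u_{\zeta,i,r}$,
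the $k$-th coefficient is
\[
\zeta^{-k}k^{r-1}\Big(\frac{\mathbf V(\zeta)^{-1}e_i}{(r-1)!}+o(1)\Big).
\]
Divide $u_{\zeta,i,r}$ by $m^{r-1/2}$. In the rescaled basis, the matrix of $\mathcal Q_m$ converges
as $m\to\infty$:
\begin{itemize}
\item Entries linking different points $\zeta$ tend to zero, because
$\sum_{k<m}y^kk^a=O(m^a)$ for $|y|=1$, $y\ne1$. Entries linking a point $\zeta$ to the kernel are
$O(m^{-1/2})$.
\item The block of $\zeta$ tends to the Gram matrix in $L^2([0,1];\mathbb C^N)$ of the linearly
independent functions $x^{r-1}\mathbf V(\zeta)^{-1}e_i/(r-1)!$.
\item The block of the kernel tends to a form which is at least $\|u\|^2$.
\end{itemize}
The limit is positive definite. So $\det\mathcal Q_m$ is asymptotic to a positive constant times $m$
to the power $\sum_{\zeta,i,r}(2r-1)=\sum_{\zeta,i}\beta_i(\zeta)^2=\kappa(\bS)$. $\blacksquare$

\smallskip
We turn to the theorem. If $\det\bS\equiv0$, then $\bS$ annihilates a non-zero vector trigonometric
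polynomial. A non-trivial finite combination of noise samples then has variance zero, which is
excluded. So $\log\det\bS$ is integrable, and Thm.~\ref{thm:cap} gives
\begin{equation}\label{eqn:F1}
F(1)=\frac1{2\pi N}\int_{-\pi}^{\pi}\big(\log\det(\bS+\bH\bH^*)-\log\det\bS\big)\,d\omega<\infty .
\end{equation}
The ordered eigenvalues of $\bS+\bH\bH^*$ dominate those of $\bS$, so $\kappa\ge0$. Since
$M^*_\theta(n,\epsilon)$ is non-decreasing in $n$, it suffices to consider multiples $n$ of $N$.

\begin{lemma}\label{lem:count}
If $f$ is absolutely continuous on $[0,\infty)$ and $f'$ is integrable, then
$|\Tr f(\Gam_n)-n\int f\,d\mu|\le2L\int_0^\infty|f'|$.
\end{lemma}
{\em Proof:} Let $a_n(\lambda)$ be the number of eigenvalues of $\Gam_n$ above $\lambda>0$. By
Sylvester's law of inertia, it is the number of positive eigenvalues of
$\bG_n\bG_n^*-\lambda\bR_n$. For multiples $n,n'$ of $N$, this matrix at size $n+n'$ differs from the
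direct sum of those at sizes $n$ and $n'$ only in the rows and columns $n,\dots,n+L-1$. By (F4),
$|a_{n+n'}-a_n-a_{n'}|\le2L$, and so $|a_{mn}/m-a_n|\le2L$ for all $m$. Letting $m\to\infty$ gives
$|a_n(\lambda)-n\mu((\lambda,\infty))|\le2L$ whenever $\lambda$ is not an atom of $\mu$. Integrate
this against $f'$. $\blacksquare$

\smallskip
Apply Lemma~\ref{lem:count} to $(\Delta_n-1/\lambda)^+$. This gives $P_\mu(\Delta_n)=\rho+O(1/n)$, so
$\Delta_n=\Delta+O(1/n)$ by \eqref{eqn:level}. Replacing $\Delta_n$ by $\Delta$ thus changes $C_n$ and
$V_n$ by $O(1)$. Next apply the lemma to $(1-(\Delta\lambda)^{-2})^+$ and to
$(\log(\Delta\lambda))^+-\log(1+\lambda)$. We obtain
\begin{equation}\label{eqn:CV}
V_n=nV+O(1),\qquad 2(C_n-nC)=\log\det(\bI+\Gam_n)-nF(1)+O(1).
\end{equation}

Let $X$ and $Y$ be as in \eqref{eqn:F}, with $t=1$. By the chain rule for mutual information,
\begin{align*}
\log\det\Cov(Y_{[0,n)})-\log\det\bR_n&=2I(X_{[-L,n)};Y_{[0,n)})\\
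&=2I(X_{[-L,0)};Y_{[0,n)})+\log\det(\bI+\Gam_n).
\end{align*}
The first term in the last line lies between $0$ and $\sum_{k=-L}^{-1}u_1(\theta+k\alpha)\le LNF(1)$.
The two matrices on the left are block Toeplitz, with symbols $\bS+\bH\bH^*$ and $\bS$.
Lemma~\ref{lem:det} and \eqref{eqn:F1} now give
\[
\log\det(\bI+\Gam_n)=nF(1)-\kappa\log n+O(1).
\]
By \eqref{eqn:CV}, $C_n=nC-\frac\kappa2\log n+O(1)$. Substituting this and $V_n=nV+O(1)$ into
\eqref{eqn:vector}, which holds by Thm.~\ref{thm:cap}, proves \eqref{eqn:sync}. $\blacksquare$

\chapter{Proof of Thm.~\ref{thm:async}}\label{app:async}
We reduce spectral sums of $\Gam_n$ to sums along the orbit of the phase, and then estimate the
latter. All constants are uniform in $\theta$. For smooth, compactly supported $f$ on $\mathbb R$ put
\[
\|f\|_*=\sum_{i=0}^3\int|f^{(i)}|,\qquad\varphi_f(\theta)=\big(f(\Gam_\theta)\big)_{0,0},\qquad
S_n(\theta)=\sum_{k=0}^{n-1}\varphi_f(\theta+k\alpha).
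\]
The norm $\|f\|_*$ dominates the suprema of $f$, $f'$ and $f''$. Note that
$\mathcal C^s\subset BV\subset\mathcal R$. For a channel of class $\mathcal R$, the spectra of all
$\Gam_n$ and $\Gam_\theta$ lie in one interval $[0,\Lambda]$.

\section{Reduction to Orbit Sums and Proof of Part (a)}
\begin{lemma}\label{lem:orbit}
For a channel of class $\mathcal R$, $|\Tr f(\Gam_n(\theta))-S_n(\theta)|\le K\|f\|_*$.
\end{lemma}
{\em Proof:} Let $\bP$ be the projection on the coordinates $[0,n)$, and omit $\theta$. Call a bounded
operator $\bA$ {\em local} if $\|\bP\bA-\bA\bP\|_2=O(1)$. At most $2|l|$ entries of the $l$-th diagonal
of $\bA$ appear in this commutator, so $\bG$, $\bG^*$ and $\bR$ are local by
Definition~\ref{def:class}. Products and bounded inverses of local operators are local. For local
$\bA$ and $\bB$,
\[
\|\bP\bA\bB\bP-\bP\bA\bP\bB\bP\|_1\le\|\bP\bA(\bI-\bP)\|_2\,\|(\bI-\bP)\bB\bP\|_2=O(1).
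\]
Apply this to $\bR$ and $\bR^{-1}$ and multiply by $\bR_n^{-1}$, to get
$\|\bR_n^{-1}-\bP\bR^{-1}\bP\|_1=O(1)$. Two more applications give $\|\Gam_n-\bP\Gam\bP\|_1=O(1)$. By
(F4) we may replace $\Gam_n$ by the $n\times n$ matrix $\bP\Gam\bP$.

The remaining step is the estimate of \cite{LS}. Let $e_i$ be orthonormal eigenvectors of
$\bP\Gam\bP$, with eigenvalues $\gamma_i$. The spectral measure of $\Gam$ at $e_i$ has mean $\gamma_i$
and variance $\|(\bI-\bP)\Gam e_i\|^2$. By Taylor's formula,
\[
\Big|\Tr\big(\bP f(\Gam)\bP\big)-\sum_if(\gamma_i)\Big|
\le\tfrac12\sup|f''|\cdot\|(\bI-\bP)\Gam\bP\|_2^2\le K\|f\|_* .
\]
Lastly, $(f(\Gam_\theta))_{k,k}=\varphi_f(\theta+k\alpha)$, so the trace on the left is $S_n(\theta)$.
$\blacksquare$

\smallskip
Consider operator families with entries $(\bA_\theta)_{k+l,k}=a_l(\theta+k\alpha)$, where the $a_l$
are Riemann integrable and only finitely many are non-zero. They form an algebra. Its closure in the
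norm $\sup_\theta\|\bA_\theta\|$ contains $\bG$, $\bG^*$ and $\bR$. By polynomial approximation it
contains $\bR^{-1}$ and $f(\Gam)$. Thus $\varphi_f$ is a uniform limit of Riemann integrable functions,
and is itself Riemann integrable.

By Weyl's theorem, $S_n/n\to\langle\varphi_f\rangle$ uniformly in $\theta$. Lemmas~\ref{lem:orbit}
and~\ref{lem:mu} then give $\int f\,d\mu_n\to\int f\,d\mu=\langle\varphi_f\rangle$ uniformly in
$\theta$, and this extends to continuous $f$. The argument following Lemma~\ref{lem:mu} now applies
uniformly: $\Delta_n\to\Delta$, $C_n/n\to C$ and $V_n/n\to V$ uniformly, and \eqref{eqn:vector} holds
with one constant for all $\theta$. This proves (a).

\section{The Positive Statements in Parts (b) and (c)}
\begin{lemma}\label{lem:transfer}
Suppose that $1\le d_n=o(n)$ and $|S_n(\theta)-n\langle\varphi_f\rangle|\le Kd_n\|f\|_*$ for all $f$
and $\theta$. Then $\sup_\theta|\mathcal E_n(\theta)|=O(d_n)$.
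\end{lemma}
{\em Proof:} By Lemma~\ref{lem:orbit}, $|\int f\,d(\mu_n-\mu)|\le K\|f\|_*d_n/n$. Let
$x\in[\Delta/2,2\Delta]$. We extend the functions of $\lambda$ below by zero to $\lambda\le0$, and
multiply them by a fixed smooth cutoff equal to $1$ on $[0,\Lambda]$.

The function $\psi(x\lambda)$ has a Lipschitz first derivative and a second derivative of bounded
variation. Its mollifications therefore have bounded $\|\cdot\|_*$, so
$\int\psi(x\lambda)\,d(\mu_n-\mu)=O(d_n/n)$. By \eqref{eqn:dual}, $C_n=nC+O(d_n)$.

The functions $(x-1/\lambda)^+$ and $(1-(x\lambda)^{-2})^+$ are Lipschitz, with first derivatives of
bounded variation. Mollifying at scale $\delta=\sqrt{d_n/n}$ changes them by $O(\delta)$ and gives
$\|\cdot\|_*=O(1/\delta)$. So their integrals against $\mu_n-\mu$ are $O(\delta)$. By
\eqref{eqn:level}, $\Delta_n=\Delta+O(\delta)$, and hence $V_n/n=V+O(\delta)$. It follows that
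$\sqrt{V_n}=\sqrt{nV}+O(\sqrt{d_n})$. Now use \eqref{eqn:vector}. $\blacksquare$

\smallskip
{\em Class $BV$.} We do not know that $\varphi_f$ has bounded variation, so we prove a Denjoy--Koksma
inequality directly for the traces. Let $q=q_i$, $m\le q$, and $\dist{\theta-\theta'}\le2/q$. By (F5),
the short arcs from $\theta+k\alpha$ to $\theta'+k\alpha$, $0\le k<m$, cover no point more than five
times. Hence the absolute values of the entries of $\bG_m(\theta)-\bG_m(\theta')$ sum to at most
$5\sum_l\|g(\cdot,l)\|_{BV}$, and similarly for $\bR_m$. Such a sum dominates the trace norm. Since
$\bG_m$ and $\bR_m^{-1}$ are bounded, $\|\Gam_m(\theta)-\Gam_m(\theta')\|_1\le K$. By (F4) and
Lemma~\ref{lem:orbit},
\begin{equation}\label{eqn:near}
|S_m(\theta)-S_m(\theta')|\le K\|f\|_* .
\end{equation}
For $0\le m<q$ we have
\[
S_q(\theta+m\alpha)-S_q(\theta)=S_m(\theta+q\alpha)-S_m(\theta),
\]
which is bounded by \eqref{eqn:near}. Every phase is within $2/q$ of some $\theta+m\alpha$. Applying
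\eqref{eqn:near} again, the oscillation of $S_q$ on $\T$ is at most $K\|f\|_*$, and so
$|S_q-q\langle\varphi_f\rangle|\le K\|f\|_*$.

If $q_I\le n<q_{I+1}$, split $[0,n)$ greedily into intervals of lengths $q_I,q_{I-1},\dots,q_0$. Their
number is at most
\[
d_n=\frac n{q_I}+\sum_{i<I}\frac{q_{i+1}}{q_i}.
\]
By (F5), the condition $k^2\dist{k\alpha}\to\infty$ is equivalent to $q_{i+1}=o(q_i^2)$. Under it,
$n/q_I\le\sqrt n\,\sqrt{q_{I+1}}/q_I=o(\sqrt n)$ and $q_{i+1}/q_i=o(\sqrt{q_{i+1}})$. The $q_i$ grow at
least geometrically, so $d_n=o(\sqrt n)$. Lemma~\ref{lem:transfer} gives the first statement of (b).

\smallskip
{\em Class $\mathcal C^s$.} The maps $\theta\mapsto\bG_\theta,\bR_\theta$ are $\mathcal C^s$ in operator
norm, and hence so is $\theta\mapsto\Gam_\theta$. By Duhamel's formula,
\[
\frac{d}{d\theta}e^{j\xi\Gam_\theta}
=j\xi\int_0^1e^{jy\xi\Gam_\theta}\,\Gam'_\theta\,e^{j(1-y)\xi\Gam_\theta}\,dy .
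\]
In particular $\|e^{j\xi\Gam_\theta}-e^{j\xi\Gam_{\theta'}}\|\le\min\{2,K|\xi||\theta-\theta'|\}
\le K(|\xi||\theta-\theta'|)^{s-1}$. Inserting this in the formula shows that
$\theta\mapsto e^{j\xi\Gam_\theta}$ has $\mathcal C^s$ norm at most $K(1+|\xi|)^s$. The Fourier
transform of $f$ is at most $K\|f\|_*(1+|\xi|)^{-3}$ in modulus, and $s<2$. Fourier inversion therefore
gives $\|\varphi_f\|_{\mathcal C^s}\le K\|f\|_*$.

Let $J_i=\{k:2^i\le|k|<2^{i+1}\}$. Parseval's identity for
$\varphi_f'(\cdot+2^{-i}/3)-\varphi_f'$ gives
$\sum_{J_i}|\hat\varphi_f(k)|^2\le K2^{-2is}\|f\|_*^2$. By the assumption on $\alpha$, the points
$k\alpha$, $|k|<2^{i+1}$, are $(2^{-i\tau}/K)$-separated, so
$\sum_{J_i}\dist{k\alpha}^{-2}\le K2^{2i\tau}$. Summing geometric series and using the Cauchy--Schwarz
inequality,
\[
|S_n-n\langle\varphi_f\rangle|\le\sum_{k\ne0}\frac{|\hat\varphi_f(k)|}{2\dist{k\alpha}}
\le K\|f\|_*\sum_{i\ge0}2^{i(\tau-s)}\le K\|f\|_* .
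\]
Lemma~\ref{lem:transfer}, with $d_n=1$, gives the first statement of (c).

\section{The Negative Statements in Parts (b) and (c)}
The function $\psi$ is a diffeomorphism from $(1,\infty)$ onto $(0,\infty)$. Given $\varphi\ge1$ in $BV$
or in $\mathcal C^s$, take the flat memoryless channel with noise variance
$\sigma^2(\theta)=1/\psi^{-1}(\varphi(\theta))$, and the power $\rho=\langle1-\sigma^2\rangle$. This
channel is of the same class as $\varphi$, and $\Delta=1$. Taking $x=1$ in \eqref{eqn:dual} gives
\begin{equation}\label{eqn:B}
2(C_n-nC)\le B_n(\theta)\triangleq\sum_{k=0}^{n-1}
\big(\varphi(\theta+k\alpha)-\langle\varphi\rangle\big).
\end{equation}
If $q\ge1$ and $n\dist{q\alpha}\le\frac12$, then $|\sum_{k=0}^{n-1}e^{2\pi jkq\alpha}|\ge2n/\pi$. Since
$B_n$ has mean zero, it follows that
\begin{equation}\label{eqn:neg}
\big\langle(-B_n)^+\big\rangle=\tfrac12\langle|B_n|\rangle\ge\tfrac12|\hat B_n(q)|
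\ge n|\hat\varphi(q)|/\pi .
\end{equation}

{\em Part (b).} Take $\varphi(\theta)=1+\theta$ on $[0,1)$, so that $|\hat\varphi(q)|=1/(2\pi q)$. If
the condition on $\alpha$ fails, then $q_{i+1}\ge q_i^2/K$ for infinitely many $i$. For these put
$q=q_i$ and $n=\lfloor q_{i+1}/2\rfloor$. Then $q\le Kn/q$ and $\sqrt n\le Kn/q$. The Denjoy--Koksma
inequality gives $|B_n|\le K(n/q+q)\le Kn/q$. Together with \eqref{eqn:neg}, this shows that
$B_n\le-n/(4\pi^2q)$ on a set of measure at least $1/K$.

Hence the set of phases with $\liminf_nB_n(\theta)/\sqrt n<0$ has positive measure. It is invariant
under $\theta\mapsto\theta+\alpha$, because $B_n(\theta+\alpha)-B_n(\theta)$ is bounded. By ergodicity
it has full measure. Lastly, \eqref{eqn:vector}, \eqref{eqn:B} and $V_n/n\to V$ give
$\mathcal E_n\le B_n/2+o(\sqrt n)$.

\smallskip
{\em Part (c).} Choose distinct integers $k_i\ge2^i$ with $\dist{k_i\alpha}\le k_i^{-\tau}$, and a
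number $t\in(s,\tau)$. Let $\varphi(\theta)$ be $\sum_ik_i^{-t}\cos(2\pi k_i\theta)$ plus a large
constant; it lies in $\mathcal C^s$. For $q=k_i$ and $n=\lfloor k_i^\tau/2\rfloor$, the right side of
\eqref{eqn:neg} tends to infinity, so $\inf_\theta B_n\to-\infty$ along this sequence. For
$\epsilon=\frac12$, \eqref{eqn:vector} and \eqref{eqn:B} give $\mathcal E_n\le B_n/2+O(1)$. This
completes the proof. $\blacksquare$

\end{document}
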